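\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Short proofs of bounds for magnetic Neumann eigenvalues]
{Short proofs of geometric bounds for the magnetic Neumann eigenvalues of plane domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colbois, L\'ena, Provenzano and Savo proved that on any bounded plane domain the first Neumann eigenvalue $\lambda_1$ of the Laplacian with constant magnetic field $\beta>0$ is smaller than $\beta$, with a gap controlled by the circumradius. We obtain this theorem from one Gaussian integral in one variable, by averaging the Landau ground states of a field weaker than $\beta$. The constants improve by a factor of two, and the bound becomes optimal for weak fields.\\
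As complements, we give short proofs of their lower bound in terms of the rolling radius, now with an explicit constant, and of their estimate for the first Riesz mean.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this note is to give an elementary proof of the universal upper bound for the ground state energy $\lambda_1(\Omega,\beta)$ of the magnetic Neumann Laplacian. Here $\Omega\subset\R^2$ is a bounded domain of any topology, and the vector potential is
\begin{equation}\label{potential}
A(x)=\frac{\beta}{2}(-x_2,x_1),\qquad \beta>0.
\end{equation}
On the whole plane the spectrum starts at the first Landau level $\beta$. That a Neumann boundary creates states of lower energy is the mechanism behind surface superconductivity, see \cite{FH}.

Colbois, L\'ena, Provenzano and Savo \cite[Theorems 2.1 and 3.1]{CLPS} showed that $\lambda_1(\Omega,\beta)<\beta$ always holds and that, if $R$ is the circumradius of $\Omega$,
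\begin{equation}\label{old}
\lambda_1(\Omega,\beta)\leq\beta-\frac{1}{2R^2}\quad\text{if }\beta R^2>1,
\qquad
\lambda_1(\Omega,\beta)\leq\frac{\beta^2R^2}{2}\quad\text{if }\beta R^2\leq1.
\end{equation}
We know of three earlier routes to the inequality $\lambda_1<\beta$.

\smallskip

$-$ The proof in \cite{CLPS} starts from the eigenfunctions $r^ne^{in\theta}e^{-\beta r^2/4}$ on the plane and from an identity relating $|\nabla^Au|^2$ to the Laplacian of $|u|^2$. The corresponding Rayleigh inequalities are added with weights taken from an exponential series. The series is differentiated twice, and the weights are tuned so that the error term has a sign on the circumscribed disk.

$-$ The inequality is also contained in an earlier theorem of Frank and Laptev \cite[Theorem 3.1(1)]{FL}, which is the work closest to ours. Using an identity from \cite{Fr}, they average over the kernel of the projection onto a Landau level and get $\lambda_1\leq\beta$. To exclude equality they produce infinitely many independent test functions and use the discreteness of the spectrum. This does not estimate the gap.

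$-$ For smooth simply connected domains, Fournais, Frank, Goffeng, Kachmar and Sundqvist \cite{FFGKS} prove that at least $\beta|\Omega|/2\pi$ eigenvalues lie below $\beta$. They use index theory or, alternatively, a trace formula.

\smallskip

Further bounds can be found in \cite{EKP,FH2}. For disks, L\'ena and Sundqvist \cite{LS} have recently proved the sharp inequality $\lambda_1<\Theta_0\beta$, where $\Theta_0\approx0.59$ is the de Gennes constant.

\smallskip

We too average over a family of test functions, an idea that we take from \cite{Kr,Fr,FL,CLPS}, and the functions themselves are Landau's \cite{La}. The one step which appears to be new is to use the ground states of a \emph{different} field $b<\beta$. Their mean energy is $b$, plus an error due to the mismatch of the fields. The part of the error which is linear in $\beta-b$ is odd in the averaging variable and disappears. Lowering the field therefore gains at first order and loses only at second order. Strictness and the size of the gap come out of the same computation, which needs no weights, series, eigenvalue equation or discussion of the equality case.

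We also reprove the two other results of \cite{CLPS} on general domains with constant field: the lower bound for $\lambda_1$ and the estimate for the first Riesz mean. The upper bound does not depend on them. The results of \cite{CLPS} on variable fields and on sub-graphs and self-tiling domains are not revisited.

\smallskip

Section \ref{sec:results} contains the notation and the statements. The main theorem is proved in Section \ref{sec:up}, and the two complements in Sections \ref{sec:lo} and \ref{sec:sums}.

\section{Notation and main results}\label{sec:results}

\subsection{The magnetic Neumann problem}
Let $\Omega\subset\R^2$ be a bounded domain and let $A$ be as in \eqref{potential}. We write $\nabla^Au=\nabla u-iuA=(D_1u,D_2u)$ and set
\begin{equation}\label{rayleigh}
\lambda_1=\lambda_1(\Omega,\beta)=\inf_{0\ne u\in H^1(\Omega)}\frac{\int_\Omega|\nabla^Au|^2}{\int_\Omega|u|^2}.
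\end{equation}
This is the bottom of the spectrum of the magnetic Neumann Laplacian, the operator associated with the form $\int_\Omega|\nabla^Au|^2$ on $H^1(\Omega)$. When the spectrum is discrete, for instance when $\Omega$ is Lipschitz, we denote the eigenvalues by $\lambda_1\leq\lambda_2\leq\cdots$.

Translating $\Omega$ does not change $\lambda_1$. Indeed $A$ is linear, so the function $e^{-iA(a)\cdot x}u(x+a)$ on $\Omega-a$ has the same Rayleigh quotient as $u$ on $\Omega$.

\subsection{Upper bounds for $\lambda_1$}
The main theorem requires neither boundary regularity nor discreteness of the spectrum.

\begin{thm}\label{main}
Let $\Omega\subset\R^2$ be a bounded domain with circumradius $R$. For every $b\geq0$,
\begin{equation}\label{family}
\lambda_1(\Omega,\beta)\leq b+\frac{(\beta-b)^2R^2}{4}.
\end{equation}
Consequently
\begin{equation}\label{new}
\lambda_1(\Omega,\beta)\leq\beta-\frac{1}{R^2}\quad\text{if }\beta R^2\geq2,
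\qquad
\lambda_1(\Omega,\beta)\leq\frac{\beta^2R^2}{4}\leq\frac\beta2\quad\text{if }\beta R^2\leq2,
\end{equation}
and in all cases $\lambda_1(\Omega,\beta)<\beta$.
\end{thm}

This contains \eqref{old}. For $\beta R^2>1$, the choice $b=\beta-R^{-2}$ in \eqref{family} gives $\lambda_1\leq\beta-\frac{3}{4R^2}$, and for $\beta R^2\leq1$ one takes $b=0$.

If the domain has no holes, the area can take the place of the circumradius.

\begin{prop}\label{area}
If $\Omega$ is bounded and simply connected, then \eqref{family} and \eqref{new} hold with $R^2$ replaced by $|\Omega|/2\pi$.
\end{prop}

In terms of the flux $\Phi=\beta|\Omega|/2\pi$, this bounds $\lambda_1/\beta$ by $\Phi/4$ for $\Phi\leq2$ and by $1-1/\Phi$ for $\Phi\geq2$. The first bound is due to Fournais and Helffer \cite{FH2}. Together they improve the bound $1-e^{-\Phi}$ of \cite[Theorem 2.3, 4)]{CLPS}.

\subsection{A lower bound for $\lambda_1$}
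A smooth domain $\Omega$ satisfies the \emph{$\delta$-interior ball condition} if every point of $\partial\Omega$ lies on the boundary of an open disk of radius $\delta$ contained in $\Omega$.

\begin{thm}\label{lower}
If $\Omega$ is smooth, bounded and satisfies the $\delta$-interior ball condition, then
$$
\lambda_1(\Omega,\beta)\geq\frac1{25}\min\{\beta^2\delta^2,\beta\}.
$$
\end{thm}

With an unspecified constant this is \cite[Theorem 2.5]{CLPS}. The proof there covers $\Omega$ by star-shaped pieces and applies the estimates of \cite{EKP} and \cite{CL} to each piece. Ours consists of two integrations by parts.

\subsection{Upper bounds for averages}
Let $R_1(z)=\sum_j(z-\lambda_j)_+$ be the first Riesz mean. We write $[a]$ for the integer part of $a$ and set $\psi(a)=a-[a]-\frac12$.

\begin{thm}\label{riesz}
Let $\Omega$ be a bounded domain for which the spectrum is discrete. For $z\geq0$,
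\begin{equation}\label{R1}
R_1(z)\geq\frac{|\Omega|}{8\pi}z^2-\frac{\beta^2|\Omega|}{2\pi}\,\psi^2\Big(\frac z{2\beta}+\frac12\Big).
\end{equation}
For an integer $k\geq1$, put $X=\frac{2\pi k}{\beta|\Omega|}$ and $\theta=X-[X]$. Then
\begin{equation}\label{averages}
\frac1k\sum_{j=1}^k\lambda_j\leq\frac{2\pi k}{|\Omega|}+\frac{\beta}{X}\,\theta(1-\theta).
\end{equation}
\end{thm}

The right-hand side of \eqref{averages} equals $\beta$ when $X\leq1$. The statement is that of \cite[Theorem 2.6]{CLPS}; extensions of Kr\"oger's inequality \cite{Kr} to constant fields go back to Frank \cite[\S3.6]{Fr}. In the proof below, Plancherel's theorem replaces the sums of Laguerre polynomials computed in \cite{CLPS}.

\section{Upper bounds for $\lambda_1$}\label{sec:up}

\begin{proof}[Proof of Theorem \ref{main}]
After a translation, $|x|\leq R$ on $\Omega$. By continuity it suffices to prove \eqref{family} for $b>0$. For $t\in\R$ let
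$$
u_t(x)=\exp\Big(-\frac b2(x_1-t)^2+ibx_2\Big(t-\frac{x_1}2\Big)\Big).
$$
Write $s=x_1-t$ and $\eps=(\beta-b)/2$. Then $|u_t|^2=e^{-bs^2}$ and
\begin{equation}\label{gradient}
D_1u_t=(-bs+i\eps x_2)\,u_t,\qquad D_2u_t=-i(bs+\eps x_1)\,u_t.
\end{equation}
Testing \eqref{rayleigh} with $u_t$ gives
$$
\lambda_1\int_\Omega e^{-bs^2}\,dx\leq\int_\Omega\big(2b^2s^2+2b\eps x_1s+\eps^2|x|^2\big)\,e^{-bs^2}\,dx .
$$
Integrate over $t\in\R$ and exchange the integrals. For fixed $x$, this is integration in $s$ against the Gaussian $e^{-bs^2}$, which has mean $0$ and variance $1/(2b)$. Cancelling its total mass from both sides, we get
\begin{equation}\label{moment}
\lambda_1|\Omega|\leq\int_\Omega\big(b+\eps^2|x|^2\big)\,dx\leq\big(b+\eps^2R^2\big)|\Omega|.
\end{equation}
This is \eqref{family}. The choice $b=\max\{\beta-2R^{-2},0\}$ gives \eqref{new}.
\end{proof}

\begin{rem}
For $\beta R^2\leq1$ the bound \eqref{new} is optimal. Let $\Omega$ be the annulus $\rho<|x|<R$ and expand a function in angular Fourier modes. At radius $r$, the angular energy of the mode $n\in\mathbb Z$ carries the factor $r^{-2}(n-\beta r^2/2)^2$, which is at least $\beta^2r^2/4$ because $\beta r^2/2\leq1/2$. Hence $\lambda_1\geq\beta^2\rho^2/4$, and $\rho$ may be taken arbitrarily close to $R$.
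\end{rem}

\begin{proof}[Proof of Proposition \ref{area}]
Let $\phi\in H^1_0(\Omega)$ solve $-\partial_1^2\phi-\partial_2^2\phi=1$, and put $W=(\partial_2\phi,-\partial_1\phi)$. The Saint-Venant inequality \cite{Po} states that $\int_\Omega|\nabla\phi|^2\leq|\Omega|^2/8\pi$. Both $A/\beta$ and $W$ have curl $1$, so $A/\beta-W=\nabla f$ for a smooth real function $f$ on $\Omega$ with $\nabla f\in L^2(\Omega)$. The functions $v_t=e^{i(\beta-b)f}u_t$ belong to $H^1(\Omega)$, and \eqref{gradient} becomes
$$
\nabla^Av_t=-\big(bs\,(1,i)+i(\beta-b)W\big)\,v_t .
$$
Integrating in $t$ as above, we find in place of \eqref{moment}
$$
\lambda_1|\Omega|\leq\int_\Omega\big(b+(\beta-b)^2|W|^2\big)\,dx\leq\Big(b+(\beta-b)^2\frac{|\Omega|}{8\pi}\Big)|\Omega|.
$$
This is \eqref{family} with $|\Omega|/2\pi$ in place of $R^2$, and \eqref{new} follows as before.
\end{proof}

\section{A lower bound for $\lambda_1$}\label{sec:lo}

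The classical commutator estimate (see \cite{AHS} and \cite[\S1.4]{FH}) controls the mass of an eigenfunction away from the boundary. An integration along the normals, of the kind used for Hardy inequalities, controls the rest.

\begin{proof}[Proof of Theorem \ref{lower}]
Let $r=\min\{\delta,\beta^{-1/2}\}$, let $d$ be the distance to $\partial\Omega$, and set $\chi=\min\{d/r,1\}$. Let $u\in C^\infty(\overline\Omega)$ be a first eigenfunction with $\int_\Omega|u|^2=1$. By the Cauchy--Schwarz inequality, $\int_\Omega|u||\nabla^Au|\leq\sqrt{\lambda_1}$.

\smallskip

\textbf{Step 1: the interior.} Since $D_1D_2-D_2D_1=-i\beta$,
$$
\beta|u|^2=2\operatorname{Im}\big(\overline{D_1u}\,D_2u\big)-\operatorname{curl}\operatorname{Im}\big(\bar u\,\nabla^Au\big).
$$
The first term on the right is at most $|\nabla^Au|^2$. Multiply by $\chi$ and integrate the second term by parts. As $\chi=0$ on $\partial\Omega$ and $|\nabla\chi|\leq1/r$, we obtain
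\begin{equation}\label{interior}
\beta\int_\Omega\chi|u|^2\leq\lambda_1+\frac{\sqrt{\lambda_1}}{r}.
\end{equation}

\textbf{Step 2: the boundary layer.} Let $N$ be the outer unit normal and $\kappa$ the curvature of $\partial\Omega$, positive for a disk. The interior ball condition implies that $r\kappa\leq1$ and that, for $p\in\partial\Omega$ and $0<t<r$, the unique boundary point nearest to $p-tN(p)$ is $p$. Thus $(p,t)$ are coordinates on the layer $\{d<r\}$, in which $d=t$ and the area element is $J\,dt\,dp$, where $J=1-t\kappa>0$ and $dp$ is arc length. We have
$$
\partial_t\big(t(r-t)J\big)=(r-3t)J+t(1-r\kappa)\geq(r-3t)J .
$$
Since $t(r-t)\leq r^2/4$ and $\nabla|u|^2=2\operatorname{Re}(\bar u\,\nabla^Au)$, it follows that
$$
\int_0^r(r-3t)|u|^2J\,dt\leq-\int_0^rt(r-t)\,\big(\partial_t|u|^2\big)\,J\,dt\leq\frac{r^2}2\int_0^r|u||\nabla^Au|\,J\,dt .
$$
Integrate in $p$ and divide by $r$. Outside the layer $1-3\chi$ is negative, so
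\begin{equation}\label{layer}
\int_\Omega(1-3\chi)|u|^2\leq\frac r2\sqrt{\lambda_1}.
\end{equation}

\textbf{Step 3: conclusion.} Put $y=\sqrt{\lambda_1}/(\beta r)$. From \eqref{interior}, \eqref{layer} and $\beta r^2\leq1$,
$$
1\leq\frac{3\lambda_1}{\beta}+\frac{3\sqrt{\lambda_1}}{\beta r}+\frac r2\sqrt{\lambda_1}\leq3y^2+\frac72\,y .
$$
This forces $y>1/5$, that is, $\lambda_1>\beta^2r^2/25$.
\end{proof}

\section{Semiclassical estimates for averages}\label{sec:sums}

We return to the test functions of Section \ref{sec:up}, with $b=\beta$ and with Hermite functions in place of the Gaussian. The scheme is Kr\"oger's \cite{Kr}, in the form of the averaged variational principle of Harrell and Stubbe \cite{HS}, which is also used in \cite{CLPS}. Norms and scalar products are those of $L^2(\Omega)$.

\begin{proof}[Proof of Theorem \ref{riesz}]
Let $h_0,h_1,\dots$ be the real Hermite functions, orthonormal in $L^2(\R)$, which solve $-h_l''+\beta^2s^2h_l=(2l+1)\beta h_l$. With $s=x_1-t$, set
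$$
u_{l,t}(x)=h_l(s)\,e^{i\beta x_2(t-x_1/2)}.
$$
Then $|\nabla^Au_{l,t}|^2=h_l'(s)^2+\beta^2s^2h_l(s)^2$, and therefore
\begin{equation}\label{means}
\int_\R\|u_{l,t}\|^2\,dt=|\Omega|,\qquad\int_\R\|\nabla^Au_{l,t}\|^2\,dt=(2l+1)\beta|\Omega| .
\end{equation}
Let $\{g_j\}$ be an orthonormal basis of eigenfunctions, extended by zero outside $\Omega$, and put
$$
G_j(x_1,t)=\int_\R g_j(x)\,e^{-i\beta x_2(t-x_1/2)}\,dx_2,
\qquad\text{so that}\qquad
\langle g_j,u_{l,t}\rangle=\int_\R G_j(x_1,t)\,h_l(x_1-t)\,dx_1 .
$$
Bessel's inequality in $x_1$, followed by Plancherel's theorem in $t$, gives
\begin{equation}\label{bessel}
\int_\R\sum_l|\langle g_j,u_{l,t}\rangle|^2\,dt\leq\iint_{\R^2}|G_j|^2\,dx_1\,dt=\frac{2\pi}\beta .
\end{equation}
By the spectral theorem, every $u\in H^1(\Omega)$ satisfies
$$
z\|u\|^2-\|\nabla^Au\|^2\leq\sum_j(z-\lambda_j)_+|\langle g_j,u\rangle|^2 .
$$
Take $u=u_{l,t}$, integrate in $t$ and sum over $0\leq l<m$. By \eqref{means} and \eqref{bessel},
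\begin{equation}\label{lines}
R_1(z)\geq\frac{\beta|\Omega|}{2\pi}\,\big(mz-\beta m^2\big)\qquad\text{for every integer }m\geq0 .
\end{equation}
Since $mz-\beta m^2=\frac{z^2}{4\beta}-\beta\big(\frac z{2\beta}-m\big)^2$, the choice $m=\big[\frac z{2\beta}+\frac12\big]$ gives \eqref{R1}.

Finally, take $z=\lambda_k$ and average \eqref{lines} over $m=[X]$ and $m=[X]+1$, with weights $1-\theta$ and $\theta$. The mean of $m$ is $X$ and the mean of $m^2$ is $X^2+\theta(1-\theta)$. As $\beta|\Omega|/2\pi=k/X$, we get
$$
k\lambda_k-\sum_{j=1}^k\lambda_j\geq k\lambda_k-\frac{k\beta}X\big(X^2+\theta(1-\theta)\big),
$$
which is \eqref{averages}.
\end{proof}

\end{document}
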